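\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,left=3.5cm,right=3.5cm,bottom=3cm]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\st}{st}

\title[The sharp range of homology pro stability]{The sharp range of homology pro stability for Tor-unital pro rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

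\begin{document}

\begin{abstract}
We determine the range of homology pro stability for general linear groups over Tor-unital pro rings.
If the rings $A_m$ have stable range at most $r$, where $r\ge 2$, then $\{H_l(\GL_n(A_m))\}_m\to\{H_l(\GL_{n+1}(A_m))\}_m$ is a pro epimorphism for $n\ge\max(2l,l+r-1)$ and a pro isomorphism for $n\ge\max(2l+1,l+r)$.
No commutativity is assumed, and Tor-unitality is needed only up to degree $l$.
Conversely, stability up to degree $l$ implies Tor-unitality up to degree $l$.
Both bounds are best possible for every $l\ge 1$ and $r\ge 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
For a ring $A$, consider the map of integral homology groups
\begin{equation}\label{eq:stab}
 H_l(\GL_n(A))\to H_l(\GL_{n+1}(A)).
\end{equation}
When $A$ has a unit, Suslin \cite{Su82} proved that \eqref{eq:stab} is onto for $n\ge\max(2l,l+\sr(A)-1)$ and bijective for $n\ge\max(2l+1,l+\sr(A))$.
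Without a unit there may be no stability at all.
The obstruction comes from the groups $\Tor_i^{\Z\ltimes A}(\Z,\Z)$, which also control excision in $K$-theory \cite{Su95}.

We call a pro ring $\bA=\{A_m\}$ \textit{$l$-Tor-unital} if $\{\Tor_i^{\Z\ltimes A_m}(\Z,\Z)\}_m$ is pro zero for $1\le i\le l$, and \textit{Tor-unital} if this holds for all $l$.
Tor-unital pro rings satisfy pro excision, by Geisser--Hesselholt \cite{GH06}.
They include the system of powers of any ideal in a commutative noetherian ring, by Morrow \cite{Mo18}.
Suslin \cite{Su96} proved homology stability for Tor-unital $\mathbb{Q}$-algebras, and Iwasa obtained the same range for commutative pro rings.

\begin{theorem}[Iwasa {\cite[Theorem 1.3]{Iw16}}]\label{thm:Iwasa}
If $\bA$ is commutative and Tor-unital, and $\sr(A_m)\le r$ for all $m$ with $r\ge 2$, then $H_l(\GL_n(\bA))\to H_l(\GL_{n+1}(\bA))$ is a pro epimorphism when $n\ge 2l+r-2$ and a pro isomorphism when $n\ge 2l+r-1$.
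\end{theorem}

Iwasa expected commutativity to be unnecessary.
We confirm this, and we lower the bounds to those of Suslin's unital theorem.

\begin{theorem}\label{main}
Let $l\ge 1$ and $r\ge 2$, and let $\bA$ be an $l$-Tor-unital pro ring with $\sr(A_m)\le r$ for all $m$.
Then
\[
 H_l(\GL_n(\bA))\to H_l(\GL_{n+1}(\bA))
\]
is a pro epimorphism for $n\ge\max(2l,l+r-1)$ and a pro isomorphism for $n\ge\max(2l+1,l+r)$.
In the latter range, $H_l(\GL_n(\bA))\to H_l(\GL_\infty(\bA))$ is a pro isomorphism too.
\end{theorem}

The hypothesis on Tor is necessary, and neither bound can be lowered.

\begin{theorem}\label{converse}
Let $\bA$ be a pro ring.
Suppose that for each $1\le q\le l$ there is an $n\ge 2q$ such that $H_q(\GL_n(\bA))\to H_q(\GL_{n+1}(\bA))$ is a pro epimorphism.
Then $\bA$ is $l$-Tor-unital.
\end{theorem}

\begin{theorem}\label{sharp}
Let $l\ge 1$ and $r\ge 2$.
Among the commutative Tor-unital rings of stable range at most $r$, there is one for which \eqref{eq:stab} is not surjective at $n=\max(2l,l+r-1)-1$, and one for which it is not injective at $n=\max(2l+1,l+r)-1$.
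\end{theorem}

For a single ring, Theorem \ref{converse} is essentially contained in \cite{Su95}.
Rings of stable range one are covered by Theorem \ref{main} with $r=2$; we claim no optimality within that smaller class.

For several classes of unital rings the coefficient $2$ of $l$ can be reduced, at least after inverting $2$ in homology \cite{KMP21,BMS24}.
By Theorem \ref{sharp}, it cannot be reduced for the integral homology of Tor-unital rings.
For arbitrary non-unital rings there are theorems on polynomiality \cite{Dj17} and on representation stability \cite{GL17,Ba22}.
The latter bound the presentation degree of $H_l(\GL_\bullet(A))$ as an FI-module by roughly $4l+2\sr(A)$.
We do not use these results.

\subsection{Outline}

The proofs in \cite{Su96,Iw16} rebuild the theory of Volodin spaces over $A$.
We keep the Volodin space of the unital ring $R=\Z\ltimes A$, to which \cite{Su82} applies, and divide it by a congruence subgroup.
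The price is that the acyclicity of triangular spaces is needed with local coefficients.

In \S\ref{Unital} we state what we use about unital rings.
In \S\ref{TorUnital} we resolve $A$ by sums of copies of itself, an idea taken from \cite{Su95,GH06}.
The acyclicity is proved in \S\ref{ProAcyclic}.
The new step there is an induction on cross effects, Lemma \ref{lem:key}, which replaces the part of \cite{Iw16} that requires commutativity.
Theorems \ref{main} and \ref{converse} follow in \S\ref{Stability}, and Theorem \ref{sharp} is proved in \S\ref{Sharp}.

\subsection{Notation}

\begin{enumerate}[1.]
\item Rings are associative and need not have a unit.
We put $\GL_n(A)=\ker(\GL_n(\Z\ltimes A)\to\GL_n(\Z))$ for $n\le\infty$.
We also index matrices by arbitrary finite sets $S$.
For $R$ unital, $E_S(R)$ is the group generated by the elementary matrices $e_{ij}(a)$.
\item $\sr(A)\le r$ means that, for $n\ge r$, every unimodular column $(b,c)\in(\Z\ltimes A)^n\times(\Z\ltimes A)$ congruent to $e_1$ modulo $A$ admits $v\in A^n$ with $b+vc$ unimodular.
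For unital rings this is Bass's stable range, and it does not increase on passing to an ideal \cite{Va71}.
A commutative noetherian ring of dimension $d$ has stable range at most $d+1$ \cite{Ba64}.
\item Pro systems are indexed by a directed poset, with transition maps $\iota$ from level $m'$ to level $m$ for $m'\ge m$.
All constructions are levelwise.
\item A family of pro abelian groups is \textit{uniformly zero} if for each $m$ there is one $m'\ge m$ such that $\iota$ vanishes for every member.
This property passes to subquotients, direct sums and filtered colimits, and to extensions of bounded length.
\item $EG$ is the simplicial set with $q$-simplices $G^{q+1}$, and $BG=EG/G$ for the right action.
A bisimplicial set is identified with its diagonal.
A map is $q$-connected if it is bijective on $\pi_i$ for $i<q$ and onto on $\pi_q$.
\end{enumerate}

\section{Volodin spaces of unital rings}\label{Unital}

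\subsection{Suslin's theorems}

Let $R$ be a unital ring and $S$ a finite set.
For a partial order $\sigma$ on $S$, let $T^\sigma(R)\subset E_S(R)$ consist of the matrices $1+x$ with $x_{ij}=0$ unless $i<_\sigma j$.
Put
\[
 X_S(R)=\bigcup_\sigma BT^\sigma(R)\subset BE_S(R).
\]
The \textit{Volodin space} $V_S(R)$ is the preimage of $X_S(R)$ in $EE_S(R)$.
It is connected, and $E_S(R)$ acts freely on it with quotient $X_S(R)$.
Set $K_{1,n}(R)=\GL_n(R)/E_n(R)$, and $K_{i,n}(R)=\pi_{i-1}V_n(R)$ for $i\ge 2$.

\begin{theorem}[Suslin \cite{Su82}]\label{thm:Suslin}
Let $R$ be a unital ring.
\begin{enumerate}[(i)]
\item $\tilde H_q(X_n(R))=0$ for $n\ge 2q+1$.
\item For $i\ge1$, the map $K_{i,n}(R)\to K_{i,n+1}(R)$ is surjective for $n\ge\sr(R)+i-1$ and bijective for $n\ge\sr(R)+i$.
\end{enumerate}
\end{theorem}

The case $i=1$ of (ii) is due to Bass and Vaser\v{s}te\u{\i}n.
By (ii), the map $V_n(R)\to V_\infty(R)$ is $(n-\sr(R))$-connected.
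We also recall a standard fact.

\begin{lemma}\label{lem:trivial}
$E_\infty(R)$ acts trivially on $H_*(V_\infty(R))$.
\end{lemma}
\begin{proof}
Let $\gamma$ be $e_{i,n+1}(a)$ or $e_{n+1,i}(a)$.
The simplices $(g_0,\dots,g_j,g_j\gamma,\dots,g_q\gamma)$ give a homotopy from the inclusion $V_n(R)\to V_{n+1}(R)$ to its translate by $\gamma$.
These elements generate $E_{n+1}(R)$.
\end{proof}

\subsection{Adjoining a unit}

\begin{lemma}\label{lem:sr}
$\sr(\Z\ltimes A)\le\max(\sr(A),2)$.
\end{lemma}
\begin{proof}
Let $R=\Z\ltimes A$ and $n\ge\max(\sr(A),2)$, and let $(b,c)\in R^n\times R$ be unimodular.
We seek $v\in R^n$ with $b+vc$ unimodular.
We are free to replace $b$ by $g(b+v'c)$ with $g\in\GL_n(\Z)$ and $v'\in\Z^n$.
Since $\sr(\Z)=2$, we may therefore assume $b\equiv e_1$ modulo $A$.
Write $ub+wc=1$ and put $c'=(1-b_1)wc\in A$.
Then $b_1+(1-b_1)ub+c'=1$, so $(b,c')$ is unimodular and congruent to $e_1$.
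Hence $b+v''c'$ is unimodular for some $v''$, and $v=v''(1-b_1)w$ will do.
\end{proof}

\section{Tor-unital pro rings}\label{TorUnital}

From here to the end of \S\ref{Stability}, we write $R=\Z\ltimes A$ and $R_m=\Z\ltimes A_m$.

Let $Q=Q(A)\to A$ be the standard simplicial free resolution of the left $R$-module $A$.
Thus $Q_j$ is the free module on the set $Q_{j-1}$, where $Q_{-1}=A$.
It is functorial in $A$, and the induced maps send basis elements to basis elements.
Each $AQ_j$ is a direct sum of copies of $A$.
On the copy of $A$ in $AQ_0$ indexed by $a\in A$, the augmentation is
\[
 \rho_a\colon A\to A,\qquad x\mapsto xa.
\]
For $j\ge 0$ we have
\begin{equation}\label{eq:tor}
 \pi_j(Q/AQ)=\Tor_j^R(\Z,A)=\Tor_{j+1}^R(\Z,\Z).
\end{equation}

\begin{lemma}\label{lem:lift}
Let $q\ge 1$ and let $\bA$ be $q$-Tor-unital.
For each $m$ there are $m'\ge m$ and a $(q-1)$-connected map $Q'\to A_{m'}$ of simplicial $R_{m'}$-modules such that $Q'\to A_{m'}\to A_m$ lifts $R_{m'}$-linearly to $A_mQ(A_m)$.
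\end{lemma}
\begin{proof}
Let $N_m$ be the normalized complex of $A_mQ(A_m)$, augmented by $A_m$ in degree $-1$.
By \eqref{eq:tor}, $H_j(N_m)=\Tor_{j+2}^{R_m}(\Z,\Z)$ for $j\ge -1$.
Choose $m=m_0\le\dots\le m_q=m'$ so that each step is zero on $H_j(N)$ for $-1\le j\le q-2$.

Let $F$ be a free resolution of $A_{m'}$, augmented by $F_{-1}=A_{m'}$.
Starting from the identity in degree $-1$, we construct chain maps $F_{\le j}\to N_{m_{q-1-j}}$ for $j\le q-1$.
Given the map for $j\le q-2$, its composite with $F_{j+1}\to F_j$ takes values in the cycles.
These become boundaries in $N_{m_{q-2-j}}$, so there the map extends over the free module $F_{j+1}$.
Finally, apply the Dold--Kan correspondence to the nonnegative part of $F_{\le q-1}\to N_m$.
\end{proof}

\section{Pro acyclicity with local coefficients}\label{ProAcyclic}

This section leads to Theorem \ref{thm:acyclic}.
No assumption on the stable range is made in it.

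\subsection{Affine triangular spaces}

Let $S$ be a finite set and $L$ a left $E_S(\Z)$-module.
For a left $R$-module $P$, put
\[
 Y_S(P)=\bigcup_\sigma B(P^S\rtimes T^\sigma(R))\cong V_S(R)\times_{E_S(R)}B(P^S).
\]
This is a bundle over $X_S(R)=Y_S(0)$ with fibre $B(P^S)$.
Through $R\to\Z$, the module $L$ defines a local system on $Y_S(P)$ and on its subspaces $Y_{S'}(P)$, $S'\subset S$.

On $C_*(Y_S(P_1\oplus\dots\oplus P_k);L)$ there are commuting idempotents $\varepsilon_1,\dots,\varepsilon_k$, where $\varepsilon_j$ is induced by killing $P_j$.
The \textit{cross effect}, in the sense of Eilenberg and Mac Lane, is the natural direct summand
\[
 \cro_S(P_1,\dots,P_k)=\bigcap_j\ker\varepsilon_j .
\]
It is also the quotient by the sum of the images of the $\varepsilon_j$.
Decomposing by these idempotents, and passing to a filtered colimit, we get
\begin{equation}\label{eq:cross}
 \cro_S\Bigl(\bigoplus_{\lambda\in\Lambda}P'_\lambda,P_2,\dots,P_k\Bigr)
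 =\bigoplus_{J}\cro_S\bigl((P'_\lambda)_{\lambda\in J},P_2,\dots,P_k\bigr),
\end{equation}
where $J$ runs over the nonempty finite subsets of $\Lambda$.
Suppressing $L$ from the notation, we set
\[
 D^k_q(S)=H_q(\cro_S(A,\dots,A))\qquad(k\text{ copies of }A).
\]
In particular $D^0_q(S)=H_q(X_S(R);L)$, and $D^1_q(S)$ is the kernel of $H_q(Y_S(A);L)\to H_q(X_S(R);L)$.

The next lemma is a version of \cite[Corollary 6.6]{Su82}.

\begin{lemma}\label{lem:support}
Let $A$ be any ring and $k\ge 0$.
\begin{enumerate}[(i)]
\item $D^k_q(S)=0$ for $q<k$.
\item If $|S|+k\ge 2q+1$, then the cokernel of
\[
 \bigoplus_{b\in S}D^k_q(S\setminus b)\to D^k_q(S)
\]
has a filtration, natural in $A$, whose successive quotients are subquotients of $\bigoplus_{|I|=p}D^k_{q+1-p}(S\setminus I)$ for $p=2,\dots,q+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a set of $k$ new indices.
View the elements of $(A^k)^S\rtimes T^\sigma(R)$ as unipotent matrices indexed by $S\sqcup K$.
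Their entry at an off-diagonal position $e=(i,j)$ lies in $R_e$, where $R_e=R$ if $j\in S$ and $R_e=A$ if $j\in K$.
For a partial order $\tau$ on $S\sqcup K$ in which all points of $K$ are maximal, let $U^\tau$ be the group of such matrices supported on $\tau$.
Then $Y_S(A^k)=\bigcup_\tau BU^\tau$.
The \textit{support} of a simplex is the least $\tau$ such that it lies in $BU^\tau$.

The complex $\cro_S(A,\dots,A)$ is the quotient of $C_*(Y_S(A^k);L)$ by the simplices whose support has an isolated point in $K$.
Let $\bar C$ be the further quotient by those whose support has any isolated point.
Filter both complexes by the number of relations in the support.
The graded pieces are direct sums of complexes
\[
 C^\tau=C_*\Bigl(BU^\tau,\bigcup_{\tau'\subsetneq\tau}BU^{\tau'};L\Bigr).
\]

Let $c(\tau)$ be the number of covering pairs of $\tau$, that is, pairs $i<j$ with nothing in between.
We claim that $H_q(C^\tau)=0$ for $q<c(\tau)$.
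The maximal proper suborders of $\tau$ are the orders $\tau\setminus e$ with $e$ a covering pair.
For such $e$, the $e$-entry is a homomorphism $U^\tau\to R_e$ with kernel $U^{\tau\setminus e}$.
Taking all entries identifies $EU^\tau$ with $\prod_eER_e$.
The preimage of $\bigcup BU^{\tau'}$ consists of the simplices whose $e$-coordinate is constant for some covering pair $e$.
So the lifted pair is the product of a contractible space and of $c(\tau)$ pairs $(ER_e,R_e)$, each with $H_0=0$.
By the K\"unneth formula, its chain complex has no homology below degree $c(\tau)$.
It is a nonnegative complex of free $\Z U^\tau$-modules, so the same holds after tensoring with $L$.
This proves the claim.

Every non-isolated point belongs to a covering pair, and a covering pair contains at most one point of $K$.
This gives (i), and shows that $H_q(\bar C)=0$ for $2q<|S|+k$.
Now consider the sequence of complexes
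\[
 \dots\to\bigoplus_{|I|=2}\cro_{S\setminus I}\to\bigoplus_{|I|=1}\cro_{S\setminus I}\to\cro_S\to\bar C\to 0,
\]
with alternating sums of inclusions as maps.
It is exact: a simplex whose set of isolated points is $I_0\ne\emptyset$ contributes the augmented chain complex of the full simplex on $I_0$, tensored with $L$.
The associated spectral sequence gives (ii).
\end{proof}

\subsection{The key lemma}

\begin{lemma}\label{lem:key}
Let $\bA$ be $l$-Tor-unital and $q\le l$.
Then the pro abelian groups $D^k_q(S)$, for all $k\ge 1$, all $S$ with $|S|+k\ge 2q+1$ and all $L$, are uniformly zero.
\end{lemma}
\begin{proof}
We use induction on $q$ and, for fixed $q$, descending induction on $k$.
Lemma \ref{lem:support} (i) settles all $k>q$.
So let $1\le k\le q$ and $|S|+k\ge 2q+1$.

For $p\ge 2$ we have $|S|-p+k\ge 2(q+1-p)+1$.
By Lemma \ref{lem:support} (ii) and induction, the cokernel of $\bigoplus_bD^k_q(S\setminus b)\to D^k_q(S)$ is uniformly zero.
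It remains to show that the images of the maps
\[
 \st\colon D^k_q(S')\to D^k_q(S),\qquad S'=S\setminus b,
\]
are uniformly zero.
Since $|S'|+k\ge 2q$, the induction hypothesis says that
\begin{equation}\label{eq:IH}
 D^{k'}_{q'}(S')\text{ is uniformly zero if $q'<q$ and $k'\ge k$, or if $q'=q$ and $k'>k$.}
\end{equation}
Put $F_{i}(P)=H_{i}(\cro_{S'}(P,A,\dots,A))$, with $k-1$ copies of $A$.
Thus $F_q(A)=D^k_q(S')$.
We prove that the map
\[
 \rho=(F_q(\rho_a))_a\colon\bigoplus_{a\in A}F_q(A)\to F_q(A)
\]
has uniformly zero cokernel, and that $\st\circ\rho$ has uniformly zero image.
Together these finish the proof.

\smallskip\noindent\textit{Step 1: the cokernel of $\rho$.}
Given $m$, take $m'$ and $Q'$ from Lemma \ref{lem:lift}.
They do not depend on $S$ or $L$.
The map $Y_{S'}(Q'\oplus A_{m'}^{k-1})\to Y_{S'}(A_{m'}^k)$ is a map of bundles over $X_{S'}(R_{m'})$ which is $q$-connected on fibres.
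Hence it is onto on $H_q(-;L)$, and so also on the cross effect summand.
By the lifting property of $Q'$, the cokernel of
\[
 H_q(\Tot\cro_{S'}(AQ,A,\dots,A))\to F_q(A)
\]
is uniformly zero.
The source is the abutment of a spectral sequence with $E^1_{j,i}=F_{i}(AQ_j)$.

By \eqref{eq:cross}, $F_{i}(AQ_j)$ is the sum of the groups $D^{|J|+k-1}_{i}(S')$ over the nonempty finite subsets $J$ of the basis $\Lambda$ of $Q_j$.
The transition map of $AQ_j$ factors as
\[
 A_{m'}^{(\Lambda_{m'})}\to A_m^{(\Lambda_{m'})}\to A_m^{(\Lambda_m)},
\]
and the first arrow respects this decomposition.
So \eqref{eq:IH} shows that the rows $i<q$ are uniformly zero.
Therefore $F_q(AQ_0)\to F_q(A)$ has uniformly zero cokernel.
For the same reason, the summands of $F_q(AQ_0)$ with $|J|\ge 2$ are killed by a transition map independent of $S$ and $L$.
On the summands with $|J|=1$, the map to $F_q(A)$ is $\rho$.

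\smallskip\noindent\textit{Step 2: the image of $\st\circ\rho$.}
We work at a fixed level.
Define $\phi\colon Y_{S'}(A\oplus A\oplus A^{k-1})\to Y_S(A\oplus A^{k-1})$ by the homomorphisms
\[
 (u,v,w;g)\mapsto\left(\begin{pmatrix}v\\0\end{pmatrix},\begin{pmatrix}w\\0\end{pmatrix};\begin{pmatrix}g&u\\0&1\end{pmatrix}\right),
\]
where the last row has index $b$.
It is compatible with $L$, because $u$ has entries in $A$.
For $a\in A$, let $t=(ae_b,0;1)$.
Then
\[
 t^{-1}\phi(u,v,w;g)\,t=\phi(u,v+ua,w;g).
\]
The element $t$ lies in every group of the union defining $Y_S(A^k)$, and it acts trivially on $L$.
So the usual homotopy shows that conjugation by $t$ is the identity on $H_*(Y_S(A^k);L)$.

For $R$-linear endomorphisms $f,f'$ of $A$, let $[f,f']$ be the map on $H_q(Y_{S'}(-);L)$ induced by $(u,w)\mapsto(fu,f'u,w)$.
For $x\in F_q(A)$ we obtain
\begin{equation}\label{eq:conj}
 \phi_*[1,\rho_a]x=\phi_*[1,0]x,\qquad \phi_*[0,\rho_a]x=\st(F_q(\rho_a)x).
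\end{equation}
The element $\Delta x=[1,1]x-[1,0]x-[0,1]x$ is killed by all $k+1$ idempotents, so it lies in $D^{k+1}_q(S')$.
By \eqref{eq:IH}, $\Delta x=0$ whenever $x$ comes from a sufficiently high level, and that level is independent of $S$ and $L$.
For such $x$, applying $1\oplus\rho_a\oplus 1$ gives $[1,\rho_a]x=[1,0]x+[0,\rho_a]x$.
By \eqref{eq:conj}, $\st(F_q(\rho_a)x)=0$ for every $a$.
\end{proof}

\subsection{The pro acyclicity theorem}

Put
\[
 M_q(S;L)=H_q(X_S(R),X_S(\Z);L).
\]
The ring maps $0\to A\to 0$ make it a natural direct summand of $H_q(X_S(R);L)$.

\begin{theorem}\label{thm:acyclic}
Let $\bA$ be $l$-Tor-unital and $q\le l$.
Then the pro abelian groups $M_q(S;L)$, for all $S$ with $|S|\ge 2q+1$ and all $E_S(\Z)$-modules $L$, are uniformly zero.
\end{theorem}
\begin{proof}
We use induction on $q$, the case $q=0$ being trivial.
Write $\Gamma=E_S(\Z)$ and $N=M_q(S;\Z\Gamma)$, a right $\Gamma$-module.
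In the spectral sequence
\[
 \Tor_p^{\Z\Gamma}(M_{i}(S;\Z\Gamma),L)\Rightarrow M_{p+i}(S;L)
\]
the rows $i<q$ are uniformly zero.
So $N\otimes_\Gamma L\to M_q(S;L)$ has uniformly zero kernel and cokernel, and it is enough to treat $N$.
Moreover $M_q(S;\Z)=0$ by Theorem \ref{thm:Suslin} (i), so the coinvariants $N_\Gamma$ are uniformly zero.

It now suffices to find, for each $m$, an $m'$ independent of $S$ such that $\Gamma$ fixes the image of $N_{m'}\to N_m$ pointwise.
Indeed, this transition map then factors through $(N_{m'})_\Gamma$.

By Lemma \ref{lem:support} (ii) with $k=0$ and induction, the cokernel of $\bigoplus_bM_q(S\setminus b;\Z\Gamma)\to N$ is uniformly zero.
Fix $b$, and put $S'=S\setminus b$ and $\Gamma'=E_{S'}(\Z)$.
As a $\Gamma$-module, the image of $M_q(S';\Z\Gamma)$ is generated by the image of $H_q(X_{S'}(R);\Z\Gamma')$.
The group $\Gamma$ is generated by the $e_{ib}(1)$ and $e_{bi}(1)$.
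So we need only show that these elements fix the latter image after a uniform transition map.
We argue as in \cite[\S5]{Iw16}, by passing through an affine subgroup.

Embed $Y_{S'}(R)$ in $X_S(R)$ by using column $b$, and let $\tilde\Gamma=\Z^{S'}\rtimes\Gamma'\subset\Gamma$ accordingly.
The map $H_q(X_{S'}(R);\Z\Gamma')\to N$ factors through the middle term of
\[
 H_q(Y_{S'}(A);\Z\Gamma')\to H_q(Y_{S'}(R);\Z\tilde\Gamma)\xrightarrow{\ \pi\ }H_q(X_{S'}(R);\Z\Gamma').
\]
In the middle term, $R^{S'}\rtimes T^\sigma(R)$ acts on the coefficients through $\tilde\Gamma$.
The first arrow comes from a map of bundles over $X_{S'}(R)$.
On fibres it is $H_*(A^{S'};\Z\Gamma')\to H_*(R^{S'};\Z\tilde\Gamma)$, which is bijective by Shapiro's lemma.
So the first arrow is an isomorphism, and $\ker\pi\cong D^1_q(S')$ with $L=\Z\Gamma'$.
As $|S'|\ge 2q$, this kernel is uniformly zero by Lemma \ref{lem:key}.
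For every $x$ in the middle term, $x\cdot e_{ib}(1)-x$ lies in $\ker\pi$.
This deals with $e_{ib}(1)$.

The opposite pro ring is also $l$-Tor-unital.
Transpose-inverse identifies $X_S(R)$ with $X_S(R^{\mathrm{op}})$ and sends $e_{bi}(1)$ to $e_{ib}(1)^{-1}$.
So the same argument deals with $e_{bi}(1)$.
\end{proof}

\section{Homology pro stability}\label{Stability}

\subsection{Pro stability for elementary congruence subgroups}

For $2\le n\le\infty$, put
\[
 G_n=\ker(E_n(R)\to E_n(\Z)),\qquad Z_n=V_n(R)\times_{G_n}EG_n\simeq V_n(R)/G_n.
\]
Then $H_q(Z_n)=H_q(X_n(R);\Z E_n(\Z))$.
For $A=0$ we have $G_n=1$ and $Z_n=V_n(\Z)$.
The maps $0\to A\to 0$ therefore give splittings
\begin{align*}
 H_q(Z_n)&=H_q(V_n(\Z))\oplus M_q(n),\\
 H_q(Z_\infty,Z_n)&=H_q(V_\infty(\Z),V_n(\Z))\oplus M_q(\infty,n),
\end{align*}
and an exact sequence $M_q(\infty)\to M_q(\infty,n)\to M_{q-1}(n)$.
For $q\ge 1$, the first summands map to zero in $H_q(G_n)$ and $H_q(G_\infty,G_n)$, by naturality.

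Suppose that $\bA$ is $l$-Tor-unital and $q\le l$.
By Theorem \ref{thm:acyclic}, $M_q(n)$ is pro zero for $2q+1\le n\le\infty$; the case $n=\infty$ uses the uniformity.
Consequently,
\begin{equation}\label{eq:zero}
 H_q(Z_n)\to H_q(G_n)\text{ has pro zero image for $1\le q\le l$ and $2q+1\le n\le\infty$.}
\end{equation}

\begin{proposition}\label{prop:G}
Let $\bA$, $l$ and $r$ be as in Theorem \ref{main}.
\begin{enumerate}[(i)]
\item If $n\ge\max(2l-1,l+r-1)$, then $H_j(G_\infty,G_n)$ is pro zero for $j\le l$.
\item If $n\ge\max(2l+1,l+r)$, then $H_j(G_n)\to H_j(G_\infty)$ is a pro isomorphism for $j\le l$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $j\le n-r+1$ and that $H_p(G_\infty,G_n)$ is pro zero for $p<j$.
We claim that
\begin{equation}\label{eq:epi}
 H_j(Z_\infty,Z_n)\to H_j(G_\infty,G_n)
\end{equation}
is a pro epimorphism.
Put $Z'=V_\infty(R)\times_{G_n}EG_n$.
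By Lemma \ref{lem:sr} and Theorem \ref{thm:Suslin} (ii), the inclusion $Z_n\to Z'$ is $(n-r)$-connected.
So $H_j(Z_\infty,Z_n)\to H_j(Z_\infty,Z')$ is onto.
In the spectral sequence
\[
 E^2_{p,q}=H_p(G_\infty,G_n;H_q(V_\infty(R)))\Rightarrow H_{p+q}(Z_\infty,Z')
\]
the coefficients are constant, by Lemma \ref{lem:trivial}.
By universal coefficients, the columns $p<j$ are pro zero.
Hence the edge map to $E^2_{j,0}$ is a pro epimorphism, which proves the claim.

In the range of (i), both $M_j(\infty)$ and $M_{j-1}(n)$ are pro zero for $1\le j\le l$.
So \eqref{eq:epi} has pro zero image, and (i) follows by induction on $j$.

For (ii), only injectivity in degree $l$ remains.
By (i), the claim applies with $j=l+1$.
The composite of \eqref{eq:epi} with the boundary map $H_{l+1}(G_\infty,G_n)\to H_l(G_n)$ factors through $H_l(Z_n)$.
By \eqref{eq:zero}, the boundary map has pro zero image.
\end{proof}

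\subsection{Pro stability for $\GL_n$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K=\ker(K_1(R)\to K_1(\Z))$.
We use Theorem \ref{thm:Suslin} (ii) with $i=1$, Lemma \ref{lem:sr} and the splitting of $R\to\Z$.
They show that $\GL_n(A)\to K$ is onto for $n\ge r$, and has kernel $G_n$ for $r+1\le n\le\infty$.
In the latter range there are compatible spectral sequences
\begin{align*}
 H_p(K;H_q(G_n))&\Rightarrow H_{p+q}(\GL_n(A)),\\
 H_p(K;H_q(G_\infty,G_n))&\Rightarrow H_{p+q}(\GL_\infty(A),\GL_n(A)).
\end{align*}
Write $s_n\colon H_l(\GL_n(\bA))\to H_l(\GL_\infty(\bA))$.

Let $n\ge\max(2l+1,l+r)$.
By Proposition \ref{prop:G} (ii), the map between the first spectral sequences for $n$ and $\infty$ is a pro isomorphism on all rows $q\le l$.
So $s_n$ is a pro isomorphism.

Let $n\ge\max(2l,l+r-1)$.
If $n\ge r+1$, then $s_n$ is a pro epimorphism by Proposition \ref{prop:G} (i) and the second spectral sequence.
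Otherwise $l=1$ and $n=r$.
The map $H_1(Z_\infty)\to H_1(G_\infty)$ is onto, so $H_1(G_\infty)$ is pro zero by \eqref{eq:zero}.
Thus $H_1(\GL_\infty(\bA))\to K$ is a pro isomorphism, and again $s_n$ is a pro epimorphism.

In both ranges $s_{n+1}$ is a pro isomorphism, and the theorem follows.
\end{proof}

The argument of \cite[\S5]{Iw16} now gives the following.

\begin{corollary}
In the situation of Theorem \ref{main}, let $\bA$ be a two-sided ideal of a pro ring $\mathbf{B}$, and let $n\ge\max(2l+1,l+r)$.
Then for each $m$ there is $m'\ge m$ such that $\iota(gx)=\iota(x)$ for all $g\in\GL_n(B_{m'})$ and $x\in H_l(\GL_n(A_{m'}))$.
\end{corollary}
\begin{proof}
The two block embeddings $\GL_n(\bA)\to\GL_{2n}(\bA)$ differ by a permutation of indices, so both induce pro isomorphisms on $H_l$.
Let $g$ act on the target by $\diag(g,1)$.
Then the first embedding is equivariant, and the image of the second is fixed.
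\end{proof}

\subsection{The converse}

We use a variant of Suslin's map from $H_q(\GL_n(A))$ to matrices over $\Tor_q^R(\Z,\Z)$, cf.\ \cite{Su95}.

\begin{proof}[Proof of Theorem \ref{converse}]
By induction, assume that $\bA$ is $(q-1)$-Tor-unital, and take $n\ge 2q$ as in the statement.
Put $\bar Q=Q/AQ$ and $T=\Tor_q^R(\Z,\Z)$.
The group $\GL_n(A)$ acts trivially on $\bar Q^n$, so we can define
\[
 \theta_n\colon H_q(A^n\rtimes\GL_n(A))\cong H_q\bigl(B(Q^n\rtimes\GL_n(A))\bigr)\to H_q(B\bar Q^n)\to\pi_q(B\bar Q^n)=T^n .
\]
The last arrow is the retraction of the Hurewicz map given by $\Z[B\bar Q^n]\to B\bar Q^n$.

We first show that $\theta_n$ is a pro epimorphism.
Let
\[
 \hat Y(P)=V_n(R)\times_{G_n}B(P^n)\subset B(P^n\rtimes G_n).
\]
Its homology is $H_*(Y_n(P);\Z E_n(\Z))$.
By Lemma \ref{lem:key} and the spectral sequence used in Step 1 of its proof, the kernel of $H_{q-1}(\hat Y(AQ))\to H_{q-1}(\hat Y(0))$ is pro zero.
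This map factors through $H_{q-1}(\hat Y(Q))$.
Hence
\[
 H_q(\hat Y(Q))\to H_q(\hat Y(Q),\hat Y(AQ))
\]
is a pro epimorphism.
The map $\hat Y(Q)\to B\bar Q^n$ collapses $\hat Y(AQ)$ to a point, so the restriction of $\theta_n$ to $H_q(\hat Y(Q))$ factors through this relative group.
The relative group maps onto $T^n$, as one sees from the Hurewicz map of the fibre, whose source is $\pi_q(BQ^n,B(AQ)^n)\cong T^n$.

Next define $\kappa\colon\GL_{n+1}(A)\to A^{n+1}\rtimes\GL_{n+1}(A)$ by $\kappa(g)=(ge_{n+1}-e_{n+1},g)$.
Then $\theta_{n+1}\kappa_*$ vanishes on the image of $H_q(\GL_n(A))$.
By hypothesis, it therefore has pro zero image.
On the affine subgroup $A^n\rtimes\GL_n(A)\subset\GL_{n+1}(A)$, the map $\kappa$ lifts to the simplicial homomorphism
\[
 Q^n\rtimes\GL_n(A)\to Q^{n+1}\rtimes\GL_{n+1}(A),\qquad
 (v,g)\mapsto\left(\begin{pmatrix}v\\0\end{pmatrix},\begin{pmatrix}g&\epsilon v\\0&1\end{pmatrix}\right),
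\]
where $\epsilon\colon Q\to A$ is the augmentation.
So $\theta_{n+1}\kappa_*$ restricts there to $(\theta_n,0)$.
Thus the pro epimorphism $\theta_n$ has pro zero image, and $T$ is pro zero.
\end{proof}

\section{Sharpness}\label{Sharp}

Theorem \ref{sharp} follows from Proposition \ref{prop:2l} when $r\le l+1$, and from Propositions \ref{prop:surj} and \ref{prop:inj} when $r\ge l+2$.
Recall that unital rings are Tor-unital.

\subsection{The bounds $2l$ and $2l+1$}

We need a Tor-unital ring of small stable range, with trivial $\GL_1$, which is not generated as an ideal by squares.
Related examples concerning Frobenius and idempotent ideals appear in \cite[\S4]{HS24}.

Define submonoids $\Omega_k\subset\mathbb{N}$ and elements $c_k\in\Omega_k$ by $\Omega_0=\mathbb{N}$, $c_0=1$ and
\[
 \Omega_{k+1}=N_k\Omega_k+(N_k+1)\Omega_k,\qquad c_{k+1}=(2N_k+1)c_k,\qquad N_k=c_k+1.
\]
Here $N\Omega_k=\{Nx:x\in\Omega_k\}$.
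Let $\Omega\subset\mathbb{Q}_{\ge0}$ be the increasing union of the monoids $c_k^{-1}\Omega_k$.
Let $O=\F_2[\Omega]$, with basis $t^x$ for $x\in\Omega$, and let $A\subset O$ be the ideal spanned by the $t^x$ with $x>0$.
The ring $O$ is a directed union of one-dimensional noetherian rings, so $\sr(A)\le 2$.
Its only unit is $1$.

\begin{lemma}\label{lem:example}
The ring $A$ is Tor-unital, and its image in $\bar O=O/(a^2:a\in A)$ is nonzero.
\end{lemma}
\begin{proof}
Order $\Omega$ by $y\preceq y'$ if $y'-y\in\Omega$, and order $\Omega_k$ likewise.
Consider the bar complex over $\F_2$
\begin{equation}\label{eq:bar}
 \dots\to A^{\otimes 3}\to A^{\otimes 2}\to A\to 0.
\end{equation}
It is graded by $\Omega\setminus 0$.
Its part of degree $x$ is the augmented chain complex of the open interval $(0,x)$ in the poset $\Omega$.
For $0\ne x\in\Omega_k$, the transition map $y\mapsto(2N_k+1)y$ from $(0,x)$ to the corresponding interval of $\Omega_{k+1}$ is null-homotopic, because
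\[
 (2N_k+1)y\succeq N_ky\preceq N_kx.
\]
Its target contains $N_kx$, so it is nonempty.
Hence all the intervals in $\Omega$ are contractible, and \eqref{eq:bar} is exact.

Let $R=\Z\ltimes A$, and suppose that $\Tor_j^R(\Z,A)=0$ for $j<i$.
Each term of \eqref{eq:bar} is a direct sum of copies of the left module $A$.
So $\Tor_i^R(\Z,A^{\otimes2})\to\Tor_i^R(\Z,A)$ is onto.
Its components are induced by maps $\rho_a$.
These induce zero for $i=0$, and also for $i>0$ because they factor through $R$.
So $\Tor_i^R(\Z,A)=0$ for all $i$, and $A$ is Tor-unital.

The ideal $(a^2:a\in A)$ is spanned by the $t^{2u+v}$ with $u,v\in\Omega$ and $u\ne0$.
To see that $t$ is not in it, we show that $c_k=2u+v$ in $\Omega_k$ forces $u=0$.
This is clear for $k=0$.
Since $N_k>c_k$, the only solution of $N_kx+(N_k+1)y=c_{k+1}$ in $\mathbb{N}^2$ is $(c_k,c_k)$.
So an equation $c_{k+1}=2u+v$ lifts to an equation $(c_k,c_k)=2\tilde u+\tilde v$ in $\Omega_k\times\Omega_k$, and $\tilde u=0$ by induction.
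\end{proof}

\begin{proposition}\label{prop:2l}
For this ring $A$ and every $l\ge1$, the map \eqref{eq:stab} is not surjective for $n=2l-1$ and not injective for $n=2l$.
\end{proposition}
\begin{proof}
Let $\GL_{2l}(A)$ act on $U=\bar O^{2l}$.
Identify $\Lambda^2U$ with the kernel of $U\otimes U\to S^2U$ by $x\wedge y\mapsto x\otimes y-y\otimes x$.
In $S^2U$ we have $(ge_j)^2=\sum_ig_{ij}^2e_i^2=e_j^2$.
Hence
\[
 \omega_j(g)=ge_j\otimes ge_j-e_j\otimes e_j
\]
is a $1$-cocycle with values in $\Lambda^2U$.
(For $l=1$ it comes from the familiar first cohomology of the Frobenius kernel of $\SL_2$ in characteristic $2$.)
All determinants equal $1$, so $\Lambda^{2l}U=\bar O$ is a trivial module.
The cup product therefore gives a homomorphism
\[
 \omega=\omega_2\cup\omega_4\cup\dots\cup\omega_{2l}\colon H_l(\GL_{2l}(A))\to\bar O.
\]
It vanishes on the image of $H_l(\GL_{2l-1}(A))$, since $\omega_{2l}$ is zero on $\GL_{2l-1}(A)$.

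As $A=A^2$, Lemma \ref{lem:example} provides $a_1,\dots,a_l\in A$ whose product is nonzero in $\bar O$.
The commuting matrices $g_i=e_{2i-1,2i}(a_i)$ define a cycle
\[
 z=\sum_{\pi\in\Sigma_l}\operatorname{sgn}(\pi)\,[g_{\pi(1)}|\cdots|g_{\pi(l)}].
\]
We have $\omega_{2i}(g_i)=a_ie_{2i-1}\wedge e_{2i}$, an element fixed by all $g_j$, and $\omega_{2j}(g_i)=0$ for $j\ne i$.
So $\omega(z)=a_1\cdots a_l\ne0$.
Thus the class of $z$ is nonzero and does not come from $\GL_{2l-1}(A)$.

In $\GL_{2l+1}(A)$, this class is the image of the cross product $[g_1]\times\dots\times[g_l]$ on $\GL_2(A)^{l-1}\times\GL_3(A)$.
The last factor is zero, because $A=A^2$ and $e_{12}(ab)=[e_{13}(a),e_{32}(b)]$.
\end{proof}

\subsection{The bound $l+r-1$}

The remaining examples are unital.
They use vector bundles to detect instability, a classical method, cf.\ \cite{Va71,vdK80}.

Put $d=r-1$.
Let $W$ be a closed $d$-manifold and $C$ its ring of continuous real functions, so that $\sr(C)=r$ by \cite{Va71}.
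The action of the discrete group $\GL_n(C)$ on $W\times\R^n$ defines a vector bundle on $B\GL_n(C)\times W$.
Over $B\GL_{n-1}(C)\times W$ it has the nowhere vanishing section $e_n$.
Its relative Euler class modulo $2$, evaluated on $y\times[W]$, defines
\[
 \chi\colon H_{n-d}(\GL_n(C),\GL_{n-1}(C))\to\F_2.
\]
On absolute classes, $\chi(y)=\langle w_n,y\times[W]\rangle$.
Let $c\in\R^\times$, with class $[c]\in H_1(\GL_1(C))$, and form products by block sum.
The Whitney formula gives
\begin{equation}\label{eq:whitney}
 \chi([c]\times y)=\chi(y)\ \text{ if }c<0,\qquad\chi([c]\times y)=0\ \text{ if }c>0.
\end{equation}

\begin{proposition}\label{prop:surj}
For $W=\R\mathrm{P}^d$, the map $H_l(\GL_{l+r-2}(C))\to H_l(\GL_{l+r-1}(C))$ is not surjective.
\end{proposition}
\begin{proof}
Let $g\in\GL_{d+1}(C)$ act by $-1$ on the tautological line $\lambda$ and by $1$ on $\lambda^\perp$.
The resulting bundle on $S^1\times W$ is $(\mu\otimes\lambda)\oplus\lambda^\perp$, where $\mu$ is the M\"obius bundle.
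Its top Stiefel--Whitney class is $w_1(\mu)w_1(\lambda)^d\ne0$.
By \eqref{eq:whitney}, $\chi$ is nonzero on $[-1]^{\times(l-1)}\times[g]\in H_l(\GL_{l+d}(C))$.
\end{proof}

\subsection{The bound $l+r$}

Now let $d=r-1\ge2$ and $N=l+d+1$.
Let $W\cong S^d$ be the boundary of the cube $[0,1]^{d+1}$.
Consider a torus $\T=\{t\in\mathbb{C}^N:|t_j|=\varrho_j\}$ with complex conjugation.
Its fixed points are indexed by $\tau\in\{0,1\}^N$, through $t_j=(-1)^{\tau_j}\varrho_j$.
The \textit{degree} of a function $\{0,1\}^N\to\F_2$ is the degree of the multilinear polynomial representing it.

\begin{lemma}\label{lem:degree}
Let $Y$ be a finite complex and $\xi$ a Real vector bundle, in the sense of \cite{At66}, on $Y\times\T\times W$, with trivial involution on $Y\times W$.
Let $\xi_\tau$ be the real bundle on $Y\times W$ at the fixed point $\tau$.
Suppose that each $\xi_\tau$ is trivial on the slices $\{y\}\times W$.
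Then, for $c\in H_i(Y;\F_2)$, the function $\tau\mapsto\langle w_{i+d}(\xi_\tau),c\times[W]\rangle$ has degree at most $i+1$.
\end{lemma}
\begin{proof}
Each circle factor of $\T$ is the one-point compactification of the sign representation.
By \cite[\S\S2--3]{At66},
\[
 KR(Y\times\T\times W)=\bigoplus_{J\subset\{1,\dots,N\}}KO^{|J|}(Y\times W),
\]
and restriction to the origin of the sign representation is multiplication by $\eta\in KO^{-1}(\mathrm{pt})$.
Putting $\tau_J=\prod_{j\in J}\tau_j$, we get
\[
 [\xi_\tau]=\sum_J\tau_J\zeta_J,\qquad\zeta_J\in\eta^{|J|}KO^{|J|}(Y\times W).
\]
Since $\eta^3=0$, only the sets with $|J|\le2$ contribute.
If $|J|=2$ then $w_1(\zeta_J)=0$, because $KO^2$ of a graph vanishes.
Each $\zeta_J$ is an integral combination of the $[\xi_\tau]$, so $w(\zeta_J)$ restricts to $1$ on the slices.

Let $u$ generate $H^d(W;\F_2)$, and write $w(\zeta_J)=1+\alpha_J+\beta_Ju$ with $\alpha_J,\beta_J\in H^*(Y;\F_2)$.
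We have shown that $\alpha_J$ lies in degrees $\ge|J|$, and that $\beta_J$ lies in degrees $\ge1\ge|J|-1$.
The lemma follows by expanding
\[
 w(\xi_\tau)=\prod_{|J|\le2}\bigl(1+\tau_J(\alpha_J+\beta_Ju)\bigr)
\]
and using $u^2=0$.
\end{proof}

\begin{proposition}\label{prop:inj}
Let $F=\R(t_1,\dots,t_N)$ and
\[
 \Lambda=F[x_1,\dots,x_{d+1}]/(\delta),\qquad\delta=\prod_{i=1}^{d+1}x_i(1-x_i).
\]
Then $\sr(\Lambda)\le r$, and $H_l(\GL_{l+r-1}(\Lambda))\to H_l(\GL_{l+r}(\Lambda))$ is not injective.
\end{proposition}
\begin{proof}
The ring $\Lambda$ is noetherian of dimension $d$, which gives the first assertion.
Put $a_i=t_i/(t_i-1)$ for $i\le d+1$, and consider the column
\[
 v(x)=\bigl(\delta(x)(x_1-a_1),\ \dots,\ \delta(x)(x_{d+1}-a_{d+1}),\ 1+(t_{d+2}-1)\delta(x)/\delta(a)\bigr).
\]
Its first $d+1$ entries vanish together only where $\delta=0$ or $x=a$.
There the last entry is $1$ or $t_{d+2}$, respectively.
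So $v$ is unimodular.
By \cite{Su77}, the elementary group of a polynomial ring over a field is transitive on unimodular columns of length at least $3$.
Hence $v=he_{d+2}$ with $h\in E_{d+2}(F[x])$.

We have $v\equiv e_{d+2}$ modulo $\delta$.
After multiplying $h$ on the right by matrices $e_{d+2,j}(*)$, and then by the inverse of its value at $x=0$, we may assume that
\[
 h(0)=1,\qquad h\equiv\diag(g,1)\pmod\delta,\qquad g\in\GL_{d+1}(\Lambda).
\]
The class $[g]$ dies in $H_1(\GL_{d+2}(\Lambda))$.
So
\[
 z=[t_N]\times\dots\times[t_{d+3}]\times[g]\in H_l(\GL_{N-1}(\Lambda))
\]
dies in $H_l(\GL_N(\Lambda))$.
Since $N=l+r$, it remains to prove that $z\ne0$.

Suppose that $z=0$.
Then all the relations above, including $z=0$, hold with $F$ replaced by $\R[t,1/f]$ for some nonzero polynomial $f$.
We make this replacement in $\Lambda$.
Choose the radii $\varrho_j$ so that one monomial of $f$ dominates the sum of the others on $\T$.
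The elements of $\Lambda$ then define conjugation-equivariant functions on $\T\times W$, and so $B\GL_n(\Lambda)\times\T\times W$ carries a Real bundle.
Each $\tau$ gives a homomorphism $\Lambda\to C$ and hence an invariant $\chi_\tau$.

Choose a compact oriented surface $\Sigma\to B\GL_{d+2}(\Lambda)$ whose boundary is the loop $g$.
Let $y\in H_2(\GL_{d+2}(\Lambda),\GL_{d+1}(\Lambda))$ be its class.
For $x\in W$ and $0\le s\le1$, the matrices $h(sx)$ form a path from $1$ to $\diag(g(x),1)$.
This path trivializes the Real bundle over $\partial\Sigma\times\T\times W$.
So the bundle extends over $(\Sigma\cup D^2)\times\T\times W$.
In this trivialization the section $e_{d+2}$ becomes $(s,x)\mapsto v(sx)$.

At a fixed point $\tau$, the top Stiefel--Whitney number of the extended bundle is therefore $\chi_\tau(y)$ plus the mod $2$ mapping degree of
\[
 v\colon[0,1]^{d+1}/W\to\R^{d+2}\setminus0.
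\]
The map $v$ can meet the ray through $-e_{d+2}$ only at $x=a$, where it does so transversally.
It meets the ray exactly when $a\in(0,1)^{d+1}$ and $t_{d+2}<0$, that is, when $t_1,\dots,t_{d+2}$ are all negative.
So the mapping degree is $\tau_1\cdots\tau_{d+2}$.
Lemma \ref{lem:degree} with $i=2$ gives
\[
 \chi_\tau(y)=\tau_1\cdots\tau_{d+2}+(\text{terms of degree}\le3).
\]
Put $y'=[t_N]\times\dots\times[t_{d+3}]\times y\in H_{l+1}(\GL_N(\Lambda),\GL_{N-1}(\Lambda))$.
By \eqref{eq:whitney},
\[
 \chi_\tau(y')=\tau_1\cdots\tau_N+(\text{terms of degree}\le l+2).
\]
As $N\ge l+3$, this function has degree $N$.
But the boundary of $y'$ is $\pm z=0$, so $y'$ comes from $H_{l+1}(\GL_N(\Lambda))$.
By Lemma \ref{lem:degree}, $\chi_\tau(y')$ then has degree at most $l+2$, a contradiction.
\end{proof}

\end{document}
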